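\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Highly connected partitions in polynomial time]{Highly connected partitions of tournaments in polynomial time, and an application to orientation completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is known that every tournament of sufficiently high connectivity can be partitioned into $t$ strongly $k$-connected subtournaments. We consider the problem of deciding whether an arbitrary tournament has such a partition, and show that it can be solved in polynomial time for all fixed $k$ and $t$. The algorithm works for semicomplete digraphs and allows a bounded number of vertices to be prescribed in each part. In this form it extends the disjoint paths theorem of Chudnovsky, Scott and Seymour for semicomplete digraphs. We also show that, for every fixed $k$, one can decide in polynomial time whether a partial orientation of a complete graph extends to a strongly $k$-connected tournament.
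\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finding highly connected partitions}
Many results give sufficient conditions for a digraph to split into well-connected parts. Much less is known about recognising the digraphs which split in this way. In general this is hard: Bang-Jensen, Cohen and Havet~\cite{BCH} showed that it is NP-complete to decide whether a digraph has a vertex partition into two strongly connected parts. In this paper we study the recognition problem for tournaments.

A digraph is \emph{semicomplete} if any two of its vertices are joined by an edge in at least one direction. So a \emph{tournament} is a semicomplete digraph without $2$-cycles. A digraph $D$ is \emph{strongly $k$-connected} if it has more than $k$ vertices and $D-S$ is strongly connected whenever $|S|<k$.

Thomassen (see~\cite{Reid}) asked whether every tournament of sufficiently high connectivity can be partitioned into $t$ strongly $k$-connected subtournaments. K\"uhn, Osthus and Townsend~\cite{KOT} proved that this is so, and Gir\~ao and Letzter~\cite{GL} showed that connectivity $O(kt)$ is enough. However, a tournament may have such a partition without even being strongly connected. So these results leave open the algorithmic form of Thomassen's question.

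\begin{problem}\label{problem}
Fix $k,t\in\mathbb N$. Can one decide in polynomial time whether a tournament has a vertex partition into $t$ strongly $k$-connected subtournaments?
\end{problem}

The case $k=1$, $t=2$ is the complementary cycles problem. Its structure was studied by Bang-Jensen, Guo and Yeo~\cite{BGY}, and a polynomial algorithm was given by Bang-Jensen and Nielsen~\cite{BN}. Bang-Jensen and Christiansen~\cite{BC} conjectured that the analogue of Problem~\ref{problem} for two parts, with minimum degree conditions in place of connectivity, has a positive answer. This was recently proved by Bai and Yan~\cite{BY}. To our knowledge, Problem~\ref{problem} itself was open already for $k=t=2$. We solve it for all $k$ and $t$.

\begin{theorem}\label{partition}
For all $k,t,r\in\mathbb N$ there is a polynomial-time algorithm for the following task. Given a semicomplete digraph $D$, positive integers $k_1,\dots,k_t\le k$ and disjoint sets $X_1,\dots,X_t\subseteq V(D)$ of size at most $r$, find a partition $V_1,\dots,V_t$ of $V(D)$ such that $X_i\subseteq V_i$ and $D[V_i]$ is strongly $k_i$-connected for every $i$, or determine that none exists.
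\end{theorem}

Chudnovsky, Scott and Seymour~\cite{CSS} proved that, for fixed $t$, one can decide in polynomial time whether a semicomplete digraph $D$ contains disjoint paths from $x_i$ to $y_i$ for $i=1,\dots,t$. This statement is contained in the case $k=1$, $r=2$ of Theorem~\ref{partition}. Indeed, for each $i$ add a vertex $a_i$ whose only out-neighbour in $D$ is $x_i$, a vertex $b_i$ whose only in-neighbour in $D$ is $y_i$, and the edge $b_ia_i$. Join the remaining pairs of new vertices arbitrarily, and let $X_i:=\{a_i,b_i\}$. The disjoint paths problem is NP-complete for tournaments when $t$ is part of the input~\cite{BT}. So $t$ has to be fixed in Theorem~\ref{partition}, unless $\mathrm P=\mathrm{NP}$.

The degree of our polynomial grows rapidly with the parameters, and we have no control over the sizes of the parts. This leaves the following questions.

\begin{question}
Can Problem~\ref{problem} be solved in time $f(k,t)n^{O(1)}$ for tournaments on $n$ vertices? Is it still polynomial, for fixed $k$ and $t$, if the sizes of the parts are prescribed?
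\end{question}

We will derive Theorem~\ref{partition} from a result in which the parts need not cover all the vertices. With our second application in mind, we allow the directions of some edges to be chosen. A \emph{marked digraph} is a semicomplete digraph in which some (possibly none) of the $2$-cycles are marked. A \emph{resolution} of it is a semicomplete digraph obtained by deleting exactly one edge from each marked $2$-cycle.

\begin{theorem}\label{linking}
For all $k,t,r\in\mathbb N$ there is a polynomial-time algorithm for the following task. Given a marked digraph $D$, positive integers $k_1,\dots,k_t\le k$ and disjoint sets $X_1,\dots,X_t\subseteq V(D)$ of size at most $r$, find a resolution $D^*$ of $D$ and disjoint sets $U_1,\dots,U_t\subseteq V(D)$ such that $X_i\subseteq U_i$ and $D^*[U_i]$ is strongly $k_i$-connected for every $i$, or determine that these do not exist.
\end{theorem}

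\subsection{Completing partial orientations}
The \emph{orientation completion problem} for a class of oriented graphs asks whether a given partially oriented graph can be made into a member of the class by orienting its remaining edges. Bang-Jensen, Huang and Zhu~\cite{BHZ} began the systematic study of such problems. For strongly $k$-connected oriented graphs the problem is polynomial when $k=1$, by a theorem of Boesch and Tindell~\cite{BoT}. It is NP-complete for every $k\ge2$, by results of Durand de Gevigney~\cite{DdG} and of H\"orsch and Szigeti~\cite{HS}.

For complete graphs it amounts to deciding whether a semicomplete digraph contains a spanning strongly $k$-connected tournament. Bang-Jensen and Jord\'an~\cite{BJ} conjectured that this is always the case if the digraph is strongly $(2k-1)$-connected and has at least $2k+1$ vertices, and they proved this for $k=2$. Theorem~\ref{linking} allows us to decide the question without any assumption on the connectivity.

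\begin{theorem}\label{orientation}
For every $k\in\mathbb N$ there is a polynomial-time algorithm which extends a given partial orientation of a complete graph to a strongly $k$-connected tournament, or determines that this is impossible.
\end{theorem}

Section~\ref{tools} contains our notation and three lemmas, which show that the connectivity of a semicomplete digraph is governed by a bounded number of its vertices. We prove Theorem~\ref{linking} in Section~\ref{main}. In Section~\ref{spanning} we show how to include all the remaining vertices, and so obtain Theorems~\ref{partition} and~\ref{orientation}.

\section{Notation, tools and preliminary results}\label{tools}

Digraphs have no loops or parallel edges, and all paths and walks are directed. We sometimes identify a path with its vertex set. For disjoint vertex sets $A$ and $B$ we write $A\Rightarrow B$ if $ab$ is an edge for all $a\in A$ and $b\in B$. A path $u_1\dots u_\ell$ is \emph{minimal} if there is no edge $u_iu_j$ with $j\ge i+2$. In a semicomplete digraph this implies that $u_ju_i$ is an edge whenever $j\ge i+2$. We will often use that a semicomplete digraph on $m\ge1$ vertices has a vertex of in-degree at least $(m-1)/2$, and a vertex of out-degree at least $(m-1)/2$.

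The following definitions refer to a given digraph $D$. A vertex is \emph{$k$-attached} to a set $X$ if it has at least $k$ in-neighbours and at least $k$ out-neighbours in $X$. We say that $X$ \emph{$k$-generates} a set $Y\supseteq X$ if $Y\setminus X$ can be ordered so that each vertex is $k$-attached to the union of $X$ and the set of its predecessors. A set $Y\subseteq U$ is \emph{$k$-bound in $U$} if, for every set $S$ of fewer than $k$ vertices, all of $Y\setminus S$ lies in one strong component of $D[U\setminus S]$. We call $U$ \emph{$k$-strong} if $D[U]$ is strongly $k$-connected, that is, if $|U|>k$ and $U$ is $k$-bound in itself.

The first two parts of the next proposition follow directly from the definitions. The third is Menger's theorem.

\begin{proposition}\label{basic}
Let $D$ be a digraph and let $Y,Y'\subseteq U\subseteq V(D)$.
\begin{enumerate}[{\rm (i)}]
\item If $Y$ is $k$-bound in $U$ and some subset of $Y$ $k$-generates $Y'$, then $Y\cup Y'$ is $k$-bound in $U$.
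\item If $Y$ and $Y'$ are $k$-bound in $U$ and $|Y\cap Y'|\ge k$, then $Y\cup Y'$ is $k$-bound in $U$.
\item $Y$ is $k$-bound in $U$ if and only if $D[U]$ contains $k$ internally disjoint paths from $x$ to $y$ for all distinct $x,y\in Y$ such that $xy$ is not an edge.
\end{enumerate}
\end{proposition}

Our first lemma shows that every semicomplete digraph is generated by a set of bounded size. The proof uses the almost dominating sets of K\"uhn, Lapinskas, Osthus and Patel~\cite{KLOP}, and handles the two exceptional sets as in~\cite{KOT}. Let
\[
c(k):=10k+2\lceil 2k\ln(4k^2)\rceil\qquad\text{and}\qquad g(k):=2kc(k)+k .
\]

\begin{lemma}\label{generate}
Let $k\in\mathbb N$ and let $V$ be a set of vertices of a semicomplete digraph $D$. Then there is a set $C\subseteq V$ with $|C|\le c(k)$ such that every $v\in V$ lies in a set $\Gamma_v\subseteq V$ which is $k$-generated by $C$ and satisfies $|\Gamma_v\setminus C|\le(k+1)^2$. In particular, $C$ $k$-generates $V$.
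\end{lemma}

\begin{proof}
We work in $D[V]$, and may assume that $|V|>k$. Let $x_1,\dots,x_k$ be $k$ vertices of smallest out-degree, and let $d$ be the largest of their out-degrees. Initially let $C^+$ consist of these vertices and all vertices of out-degree less than $2k$. Then $|C^+|\le5k$. We will enlarge $C^+$ one vertex at a time. At each stage, let $E^+$ be the set of vertices outside $C^+$ with fewer than $k$ out-neighbours in $C^+$, and let
\[
\Phi:=\sum_{v\in E^+}\bigl(k-|N^+(v)\cap C^+|\bigr).
\]
Thus $|E^+|\le\Phi\le k|E^+|$. Every vertex of $E^+$ is an out-neighbour of some $x_i$, so initially $\Phi\le k^2d$.

As long as $E^+\ne\emptyset$, we can add to $C^+$ a vertex of $E^+$ which has at least $(|E^+|-1)/2$ in-neighbours in $E^+$. This decreases $\Phi$ by at least $|E^+|/2\ge\Phi/(2k)$. So after at most $\lceil2k\ln(4k^2)\rceil$ steps we have $|E^+|\le d/4$. Every vertex outside $C^+$ then has out-degree at least $\max\{d,2k\}\ge2|E^+|+k$. Define $C^-$ and $E^-$ in the same way with all edges reversed. So every vertex outside $C^-$ has in-degree at least $2|E^-|+k$.

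Let $C:=C^+\cup C^-$. By symmetry we may assume that $|E^-|\le|E^+|$. Partition $V\setminus C$ into
\[
L_1:=V\setminus(C\cup E^+\cup E^-),\qquad L_2:=E^+\setminus(C\cup E^-),\qquad L_3:=E^-\setminus C.
\]
Every vertex of $L_1$ is $k$-attached to $C$. Every vertex of $L_2\cup L_3$ has $k$ out-neighbours outside $E^+\cup E^-$, and these lie in $C\cup L_1$. Every vertex of $L_2$ has $k$ in-neighbours in $C$. Finally, every vertex of $L_3$ has $k$ in-neighbours outside $E^-$, and these lie in $C\cup L_1\cup L_2$. So to generate a vertex of $L_1$, $L_2$ or $L_3$ we need to add at most $1$, $k+1$ or $1+k+k(k+1)$ vertices to $C$, respectively.
\end{proof}

The next lemma lets us discard almost all of a given subset of a $k$-strong set, provided that we reconnect the few vertices which we keep.

\begin{lemma}\label{gates}
Let $U$ be a $k$-strong set in a semicomplete digraph $D$, and let $T\subseteq U$ with $|T|\ge k$. Then there is a set $G\subseteq T$ with $k\le|G|\le g(k)$ and the following property. Let $D'$ be a digraph on $V(D)$ which contains every edge of $D[U]$ having an end outside $T$, and let $U'\supseteq(U\setminus T)\cup G$. If $G$ is $k$-bound in $U'$ with respect to $D'$, then so is $(U\setminus T)\cup G$.
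\end{lemma}

\begin{proof}
Apply Lemma~\ref{generate} to $U\setminus T$ to obtain $C$. By Menger's theorem, for each $v\in C$ there are $k$ paths in $D[U]$ from $v$ to $T$ which are disjoint apart from $v$ and meet $T$ only in their last vertices. Similarly there are $k$ such paths from $T$ to $v$. Let $G$ consist of the ends in $T$ of all these paths, together with $k$ arbitrary vertices of $T$.

All the chosen paths lie in $D'[U']$. After deleting fewer than $k$ vertices, each remaining vertex of $C$ can therefore still reach $G$ and be reached from $G$. So if $G$ is $k$-bound in $U'$, then so is $G\cup C$. Since $C$ $k$-generates $U\setminus T$ in $D'$, the result follows from Proposition~\ref{basic}(i).
\end{proof}

A minimal $k$-strong set containing given vertices may be arbitrarily large. However, all its vertices are attached to a subset of bounded size, apart from the vertices of that subset.

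\begin{lemma}\label{anchors}
There is an increasing function $w(k,r)$ for which the following holds. Let $X$ be a set of at most $r$ vertices of a semicomplete digraph $D$, and let $U$ be an inclusion-minimal $k$-strong set containing $X$. Then there is a set $W$ with $X\subseteq W\subseteq U$ and $k<|W|\le w(k,r)$ such that every vertex of $U\setminus W$ is $k$-attached to $W$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{generate} to $U$ to obtain $C$ and the sets $\Gamma_v$. By Proposition~\ref{basic}(iii), there is a family $\mathcal P$ of at most $kc(k)^2$ paths in $D[U]$ which witnesses that $C$ is $k$-bound in $U$. We may assume that these paths are minimal. Let $W_0$ consist of $X$, any $k+1$ vertices of $U$, and the first $k+1$ and last $k+1$ vertices of each path in $\mathcal P$ (or the whole path, if it is shorter). Let $W:=\bigcup_{v\in W_0}\Gamma_v$. Then $C\cup W_0\subseteq W$, and $|W|$ is bounded in terms of $k$ and $r$.

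Let $U'$ be the union of $W$ and the paths in $\mathcal P$. Since the paths are minimal, each vertex of $U'\setminus W$ sends edges to the first $k$ vertices of a path containing it, and receives edges from the last $k$. So it is $k$-attached to $W$. Moreover, $C$ is $k$-bound in $U'$ and $k$-generates $W$. Hence $U'$ is $k$-strong by Proposition~\ref{basic}(i), and so $U'=U$.
\end{proof}

\section{Proof of Theorem~\ref{linking}}\label{main}

We first describe the strategy. By Lemma~\ref{anchors} we can guess a small set $W_i$ inside each $U_i$. It then remains to find a bounded number of paths which make each $W_i$ $k_i$-bound. These paths may be long, and those belonging to the same $U_i$ may overlap. Following Chudnovsky, Scott and Seymour~\cite{CSS}, we build all the paths simultaneously and remember only a short current block of each. To avoid reusing a vertex we maintain a growing set $Y$ of forbidden vertices. The number of possibilities for $Y$ is polynomial if, up to a bounded error, $Y$ consists of the vertices which receive many edges from one of the current blocks.

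So we have to show that a smallest solution can be traced in this way. For disjoint paths this is done in~\cite{CSS} by shortening the paths. In our setting, shortening one path need not make $U_i$ smaller, and it may introduce vertices of small degree. Instead we use Lemma~\ref{gates} to rebuild whole portions of the sets $U_i$ (see Claims~2 and~3).

\begin{proof}[Proof of Theorem~\ref{linking}]
Let $g:=g(k)$ and $w:=w(k,r)$, and define
\begin{gather*}
m:=tkw^2,\qquad s:=t(g+k+r)+1,\qquad R:=10ms,\\
K:=m(6R+4^RR),\qquad q:=mK+mk+tw+2R.
\end{gather*}
These constants depend only on $k$, $t$ and $r$. For a non-empty set $B\subseteq V(D)$, let $\Pi(B)$ be the set of vertices outside $B$ which have at least $|B|/2$ in-neighbours in $B$. Here neighbours are always counted in $D$, and not in a resolution. A resolution and sets as in the theorem will be called a \emph{solution}.

The algorithm considers every choice of disjoint sets $W_i\supseteq X_i$ with $k_i<|W_i|\le w$, together with a resolution $D_0$ of $D[W]$, where $W:=W_1\cup\dots\cup W_t$. There are polynomially many choices. Fix one of them.

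A \emph{request} is a tuple $\alpha=(i,x,y,l)$, where $x,y\in W_i$ are distinct, $xy$ is not an edge of $D_0$, and $1\le l\le k_i$. Let $I$ be the set of requests, so $|I|\le m$. Two distinct requests \emph{conflict} if their first coordinates differ, or if they differ only in their last coordinate. A \emph{realisation} consists of a resolution $D^*$ with $D^*[W]=D_0$ and, for each request $\alpha=(i,x,y,l)$, a non-empty walk $P_\alpha$ in $D^*-\{x,y\}$, such that
\begin{itemize}
\item $xP_\alpha y$ is a walk in $D^*$,
\item each vertex of $P_\alpha$ either lies in $W_i$, or lies outside $W$ and is $k_i$-attached to $W_i$ in $D^*$,
\item the walks of conflicting requests are disjoint.
\end{itemize}
Given a realisation, let $U_i$ be the union of $W_i$ and the walks of all requests with first coordinate $i$. These sets are disjoint, and $U_i$ is $k_i$-strong in $D^*$ by Proposition~\ref{basic}(iii) and~(i). So every realisation gives a solution.

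We search for a realisation using an auxiliary digraph, whose vertices we call states. A \emph{state} consists of a set $Y\subseteq V(D)$, a digraph $F$, and a path $B_\alpha$ and a set $M_\alpha$ for each $\alpha\in I$, subject to the following conditions.
\begin{enumerate}[(S1)]
\item $B_\alpha\subseteq M_\alpha\subseteq V(D)\setminus Y$ and $|M_\alpha|\le q$ for every $\alpha$. If $\alpha$ and $\beta$ conflict, then $M_\alpha\cap M_\beta=\emptyset$.
\item $F$ is a resolution of $D[W\cup\bigcup_{\alpha\in I}M_\alpha]$ with $F[W]=D_0$.
\item For each $\alpha=(i,x,y,l)$, the path $B_\alpha$ is a non-empty path in $F-\{x,y\}$. Each of its vertices either lies in $W_i$, or lies outside $W$ and is $k_i$-attached to $W_i$ in $F$.
\item For some $J\subseteq I$, the symmetric difference of $Y$ and $\bigcup_{\alpha\in J}\Pi(B_\alpha)$ has size at most $q$.
\end{enumerate}
There is a \emph{step} from this state to the state given by $Y'$, $F'$, $B'_\alpha$ and $M'_\alpha$ if the following hold.
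\begin{enumerate}[(T1)]
\item $Y\subseteq Y'$, and $M_\alpha\subseteq M'_\alpha\cup Y'$ for every $\alpha$.
\item $F$ and $F'$ induce the same digraph on $V(F)\cap V(F')$.
\item For some $\beta\in I$, the digraph $F'$ has an edge from the last vertex of $B_\beta$ to the first vertex of $B'_\beta$, and $B'_\alpha=B_\alpha$ for all $\alpha\ne\beta$.
\end{enumerate}
A state is \emph{initial} if $xB_\alpha$ is a path in $F$ for every $\alpha=(i,x,y,l)$. It is \emph{final} if $B_\alpha y$ is a path in $F$ for every such $\alpha$. A \emph{run} is a sequence of states which begins with an initial state, ends with a final state and proceeds by steps.

By (S1) and (S4), a state is specified by a bounded number of vertices and a bounded amount of further information. So we can list all states and steps, and find a run if there is one, in polynomial time.

\medskip
\noindent\textbf{Claim 1:} \emph{Every run gives a realisation.}

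\smallskip
\noindent Suppose that a vertex belongs to $V(F)$ in one state of the run but not in the next. By (T1) it then lies in $Y$ in all later states, so it never returns to $V(F)$. Hence, for any two vertices, the states in which both belong to $V(F)$ are consecutive. By (T2), all the digraphs $F$ in the run are therefore induced subdigraphs of a single resolution $D^*$.

Let $P_\alpha$ be obtained from the initial path $B_\alpha$ by appending $B'_\alpha$ at each step in which $\alpha$ plays the role of $\beta$ in (T3). Only the disjointness condition remains to be checked. If a vertex lies in $B_\alpha$ in some state, then it lies in $M_\alpha\cup Y$ in that state and in all later ones. By (S1), in none of these states does it lie in $B_\beta$ for a request $\beta$ which conflicts with $\alpha$. This proves Claim~1.

\medskip
It remains to show that if there is a solution, then there is a run for some choice of $W_1,\dots,W_t$ and $D_0$. Let $D^*,U_1,\dots,U_t$ be a solution for which $U:=U_1\cup\dots\cup U_t$ is as small as possible, where the minimum is taken over all resolutions. Apply Lemma~\ref{anchors} to each $U_i$ in $D^*$ to obtain $W_i\supseteq X_i$, and let $D_0:=D^*[W]$.

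For all $i$ and all distinct $x,y\in W_i$ such that $xy$ is not an edge of $D_0$, choose $k_i$ internally disjoint minimal paths from $x$ to $y$ in $D^*[U_i]$. Their interiors $P_\alpha$ form a realisation. Write $L:=\bigcup_{\alpha\in I}P_\alpha$. This realisation gives a solution, so the minimality of $U$ implies that
\begin{equation}\label{cover}
U=W\cup L.
\end{equation}

Divide each $P_\alpha$ into consecutive subpaths $B_\alpha^1,\dots,B_\alpha^{\ell_\alpha}$, which we call \emph{blocks}. If $P_\alpha$ has fewer than $2R$ vertices, we use a single block. Otherwise we give each block at least $R$ and fewer than $2R$ vertices. Since $P_\alpha$ is minimal, a vertex of one block receives an edge from all but at most one vertex of any later block. Hence
\begin{equation}\label{past}
B_\alpha^h\subseteq\Pi(B_\alpha^j)\qquad\text{whenever }h<j.
\end{equation}

The next two claims describe configurations which would allow us to make $U$ smaller.

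\medskip
\noindent\textbf{Claim 2:} \emph{Let $\alpha\in I$ and $2\le j\le\ell_\alpha$. Then fewer than $k$ vertices outside $U$ lie in $\bigl(\bigcup_{h<j}\Pi(B_\alpha^h)\bigr)\setminus\Pi(B_\alpha^j)$.}

\smallskip
\noindent Let $i$ be the first coordinate of $\alpha$, and suppose that $v_1,\dots,v_{k_i}$ are distinct such vertices. Write $B_\alpha^j=u_1u_2\dots$. In $D$, each $v_l$ has at least $R/2\ge k$ in-neighbours on $P_\alpha$ before $u_1$. It also has more than $R/2$ out-neighbours in $B_\alpha^j$, of which at least $R/2-s-2\ge k$ come after $u_{s+2}$. As $v_l\notin U$, there is a resolution $D'$ which agrees with $D^*$ on $U$ and contains all these edges.

For each $l$ choose such an in-neighbour $a_l$ before $u_1$ and such an out-neighbour $b_l$ after $u_{s+2}$, so that all the chosen vertices are distinct. Let $T:=\{u_2,\dots,u_{s+1}\}\setminus X_i$. Then $|T|\ge s-r>g+k$. Apply Lemma~\ref{gates} to $U_i$ and $T$ in $D^*$ to obtain $G$, and let
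\[
U_i':=(U_i\setminus T)\cup G\cup\{v_1,\dots,v_{k_i}\}.
\]
Since $P_\alpha$ is minimal, any distinct $u,u'\in G$ are joined by the $k_i$ internally disjoint paths $ua_lv_lb_lu'$ in $D'[U_i']$. So $G$ is $k_i$-bound in $U_i'$, and by Lemma~\ref{gates} so is $(U_i\setminus T)\cup G$. Each $v_l$ is $k_i$-attached to $U_i\setminus T$. Thus $U_i'$ is $k_i$-strong in $D'$. Since $|U_i'|<|U_i|$, replacing $U_i$ by $U_i'$ gives a smaller solution. This contradiction proves Claim~2.

\medskip
\noindent\textbf{Claim 3:} \emph{There are no disjoint sets $T_1,\dots,T_p\subseteq U\setminus(X_1\cup\dots\cup X_t)$, each of size $s$ and with $p\ge3$, such that $T_1\Rightarrow T_2\Rightarrow\dots\Rightarrow T_p\Rightarrow T_1$ in $D$.}

\smallskip
\noindent Suppose that there are such sets, and let $T$ be their union. Call $i$ \emph{heavy} if $|U_i\cap T|\ge k_i$. If $i$ is heavy, apply Lemma~\ref{gates} to $U_i$ and $U_i\cap T$ in $D^*$ to obtain $G_i$. Otherwise let $G_i:=U_i\cap T$. Since $s>t(g+k)$, we can choose disjoint sets $H_1,\dots,H_t\subseteq T\setminus(G_1\cup\dots\cup G_t)$, each of which contains exactly $k$ vertices of every $T_h$.

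Obtain a resolution $D'$ from $D^*$ as follows. Consider each marked $2$-cycle between some $T_h$ and $T_{h+1}$ (with indices modulo $p$) which has a vertex in $H_1\cup\dots\cup H_t$, and keep its edge from $T_h$ to $T_{h+1}$. This is consistent since $p\ge3$. In $D'$ each $H_i$ is $k$-strong, and every vertex of $G_i$ is $k$-attached to $H_i$.

If $i$ is not heavy, let $U_i':=U_i$, and note that $D'[U_i]=D^*[U_i]$. If $i$ is heavy, let $U_i':=(U_i\setminus T)\cup G_i\cup H_i$. In this case $G_i\cup H_i$ is $k_i$-bound in $U_i'$, and by Lemma~\ref{gates} so is $(U_i\setminus T)\cup G_i$. As $|G_i|\ge k_i$, Proposition~\ref{basic}(ii) shows that $U_i'$ is $k_i$-strong. So $D',U_1',\dots,U_t'$ is a solution. It uses only vertices of $U$, and at most $tg+tkp<ps=|T|$ vertices of $T$. This contradiction proves Claim~3.

\medskip
We now choose the order in which to move along the paths. A \emph{position} is a vector $\mathbf j=(j_\alpha)_{\alpha\in I}$ with $1\le j_\alpha\le\ell_\alpha$. Let $N(\mathbf j)$ be the union of all blocks $B_\alpha^h$ with $\alpha\in I$ and $h\ge j_\alpha-1$. We call $\mathbf j$ \emph{good} if
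\[
|\Pi(B_\alpha^{j_\alpha})\cap N(\mathbf j)|\le K\qquad\text{for every $\alpha$ with $j_\alpha\ge2$.}
\]
Note that $(1,\dots,1)$ is good.

\medskip
\noindent\textbf{Claim 4:} \emph{If $\mathbf j\ne(\ell_\alpha)_{\alpha\in I}$ is good, then increasing a suitable coordinate of $\mathbf j$ by one gives another good position.}

\smallskip
\noindent Suppose not, and let $I':=\{\alpha\in I:j_\alpha<\ell_\alpha\}$. Increasing $j_\alpha$ does not enlarge $N(\mathbf j)$, so it can only violate the condition for $\alpha$ itself. Hence for every $\alpha\in I'$ we have $|\Pi(B_\alpha^{j_\alpha+1})\cap N(\mathbf j)|>K$.

At most $6Rm$ vertices lie in blocks $B_\beta^h$ with $|h-j_\beta|\le1$. So there is a request $\beta=f(\alpha)$ such that more than $4^RR$ vertices of $\Pi(B_\alpha^{j_\alpha+1})$ lie in blocks $B_\beta^h$ with $h\ge j_\beta+2$. In particular $f(\alpha)\in I'$. The block $B_\alpha^{j_\alpha+1}$ has fewer than $4^R$ subsets. So among these vertices there is a set $Q_\alpha$ of $R$ vertices which all have the same in-neighbours in $B_\alpha^{j_\alpha+1}$. Let $A_\alpha$ be the set of these in-neighbours, excluding the last vertex of the block. Then $|A_\alpha|\ge R/2-1$. Since $P_{f(\alpha)}$ is minimal, in $D$ we have
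\[
A_\alpha\Rightarrow Q_\alpha\Rightarrow A_{f(\alpha)} .
\]

The map $f\colon I'\to I'$ has a cycle. Going around it twice gives a cyclic sequence of $p$ sets, where $4\le p\le4m$, in which each set sends all possible edges to the next. Each of these sets has at least $R/2-1-tr\ge4ms$ vertices in $U\setminus(X_1\cup\dots\cup X_t)$. So we can greedily choose disjoint subsets $T_1,\dots,T_p$ which contradict Claim~3. This proves Claim~4.

\medskip
Given a good position $\mathbf j$, define
\begin{align*}
B_\alpha&:=B_\alpha^{j_\alpha},\qquad M_\alpha:=N(\mathbf j)\cap\bigcup_{h\le j_\alpha}B_\alpha^h,\qquad F:=D^*\Bigl[W\cup\bigcup_{\alpha\in I}M_\alpha\Bigr],\\
Y&:=\bigl(L\setminus N(\mathbf j)\bigr)\cup\bigcup_{\alpha\in I}\ \bigcup_{2\le h\le j_\alpha}\bigl(\Pi(B_\alpha^h)\setminus U\bigr).
\end{align*}

\noindent\textbf{Claim 5:} \emph{These objects form a state.}

\smallskip
\noindent By (\ref{past}) and since $\mathbf j$ is good, $|M_\alpha|\le2R+K\le q$. The rest of (S1)--(S3) holds because the paths $P_\alpha$ form a realisation and $Y$ is disjoint from $N(\mathbf j)$.

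To verify (S4), let $J:=\{\alpha:j_\alpha\ge2\}$ and $\Pi:=\bigcup_{\alpha\in J}\Pi(B_\alpha)$. Every vertex of $\Pi\setminus Y$ lies in $N(\mathbf j)$ or in $U\setminus L$. Since $\mathbf j$ is good, (\ref{cover}) gives $|\Pi\setminus Y|\le mK+tw$. On the other hand, $L\setminus N(\mathbf j)\subseteq\Pi$ by (\ref{past}). So Claim~2 gives $|Y\setminus\Pi|\le mk$. This proves Claim~5.

\medskip
By Claim~4 there is a sequence of good positions from $(1,\dots,1)$ to $(\ell_\alpha)_{\alpha\in I}$ in which one coordinate increases by one at a time. Consider the corresponding states. The first is initial and the last is final. The sets $Y$ increase, and a vertex can leave $M_\alpha$ only by leaving $N(\mathbf j)$, in which case it enters $Y$. So (T1) holds. Condition (T2) holds since each $F$ is an induced subdigraph of $D^*$. Finally, just after $j_\beta$ has been increased, $M_\beta$ contains both the old and the new block of $P_\beta$, so (T3) holds. Thus these states form a run, as required.
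\end{proof}

\section{From disjoint subdigraphs to partitions}\label{spanning}

In this section we prove the following common generalisation of Theorems~\ref{partition} and~\ref{orientation}.

\begin{theorem}\label{general}
Theorem~\ref{linking} remains true if the sets $U_1,\dots,U_t$ are also required to cover $V(D)$.
\end{theorem}

Theorem~\ref{partition} is the case in which no $2$-cycle is marked. For Theorem~\ref{orientation}, take $t=1$ and replace each unoriented edge by a marked $2$-cycle.

Before applying Theorem~\ref{linking} we will set aside some vertices of each part, so that every vertex left over at the end can be added to one of the parts. We may need to set aside about $\log n$ vertices, which is too many to guess. The next lemma shows that we can choose these vertices ourselves, and need only guess the parts to which they belong.

\begin{lemma}\label{list}
For all $k,t\in\mathbb N$ there is a polynomial-time algorithm which, given a tournament $T$, outputs a list of $t$-tuples $(Z_1,\dots,Z_t)$ of disjoint vertex sets with the following properties.
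\begin{enumerate}[{\rm (i)}]
\item For each tuple in the list, every vertex outside $Z_1\cup\dots\cup Z_t$ is $k$-attached to some $Z_i$.
\item For every partition $V_1,\dots,V_t$ of $V(T)$, with empty parts allowed, some tuple in the list satisfies $Z_i\subseteq V_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a vertex $v$ \emph{separates} two other vertices $u$ and $u'$ if $uvu'$ or $u'vu$ is a path. We first show that every set $E$ of at least $6t$ vertices contains a set $Q$ of $t+1$ vertices, any two of which are separated by at least $\rho:=|E|/(8t)$ vertices of $E$.

Fix $u\in E$, and let $N$ be the set of vertices in $E\setminus\{u\}$ which are separated from $u$ by fewer than $\rho$ vertices of $E$. If $vu'$ is an edge inside $N\cap N^+(u)$, then $v$ separates $u$ and $u'$. So all in-degrees in $T[N\cap N^+(u)]$ are less than $\rho$, and hence $|N\cap N^+(u)|<2\rho+1$. Similarly $|N\cap N^-(u)|<2\rho+1$. Thus choosing $u$ rules out fewer than $4\rho+3$ vertices, including $u$ itself. Since $t(4\rho+3)\le|E|$, we can find $Q$ greedily.

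The algorithm starts with $Z_1=\dots=Z_t=\emptyset$ and branches as follows. Let $E$ be the set of vertices outside $Z_1\cup\dots\cup Z_t$ which are not $k$-attached to any $Z_i$. If $|E|<6t$, it distributes $E$ among $Z_1,\dots,Z_t$ in all possible ways and outputs the resulting tuples. Otherwise it finds $Q\subseteq E$ as above, distributes $Q$ among $Z_1,\dots,Z_t$ in all $t^{t+1}$ ways, and continues with each of these. Clearly (i) and (ii) hold.

To bound the running time, consider
\[
\Phi:=\sum_{v\in E}\sum_{i=1}^t\Bigl(k-\min\bigl\{|N^+(v)\cap Z_i|,|N^-(v)\cap Z_i|\bigr\}\Bigr).
\]
Then $|E|\le\Phi\le kt|E|$. However $Q$ is distributed, two of its vertices are added to the same set $Z_i$. Every vertex of $E$ which separates them gains both an in-neighbour and an out-neighbour in $Z_i$, so its contribution to $\Phi$ decreases. No contribution increases. Hence $\Phi$ drops by at least $|E|/(8t)\ge\Phi/(8kt^2)$. So every branch has length $O(kt^2\log(kt|V(T)|))$, and the number of branches is polynomial.
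\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $c:=c(k)$, $r_1:=w(k,r+c)$ and $r_2:=r_1+c(k+1)^2$. The algorithm considers all ways of making the following three choices.

First choose disjoint sets $W_i\supseteq X_i$ of size at most $r_1$. Call a vertex outside these sets \emph{easy} if, for some $i$, it is $k_i$-attached to $W_i$ in some resolution of $D$. Let $E$ be the set of all other vertices outside $W_1\cup\dots\cup W_t$, and fix any spanning tournament $T$ of $D[E]$. Secondly, choose a tuple $(Z_1,\dots,Z_t)$ from the list which Lemma~\ref{list} gives for $T$. Thirdly, choose disjoint sets $X_i'\supseteq W_i$ of size at most $r_2$, and let $X'$ be their union.

For each of these polynomially many choices, apply Theorem~\ref{linking} to $D-(E\setminus X')$ and $X_1',\dots,X_t'$. Suppose that this returns a resolution $D_1$ and sets $U_1',\dots,U_t'$, with union $U'$. Let $D'$ be a resolution of $D$ such that
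\begin{itemize}
\item $D'$ agrees with $D_1$ on $U'$,
\item $D'$ contains every edge of $T$ which has an end outside $X'$,
\item every easy vertex outside $U'$ is $k_i$-attached to $W_i$ in $D'$ for some $i$.
\end{itemize}
This is possible since the three conditions concern different pairs of vertices. Now form a partition. Start with the sets $U_i'\cup(Z_i\setminus X')$, and add each remaining vertex to a part $i$ for which it is $k_i$-attached to $W_i$ or to $Z_i$ in $D'$. Such an $i$ exists by Lemma~\ref{list}(i) and the choice of $D'$. The algorithm tests whether the $i$th part is $k_i$-strong in $D'$ for every $i$, and if so it returns $D'$ and this partition.

It remains to show that some choice succeeds whenever there is a resolution $D^*$ and a partition $V_1,\dots,V_t$ as required. Apply Lemma~\ref{generate} to each $V_i$ in $D^*$, with parameter $k_i$, to obtain $C_i$ and sets $\Gamma_v\subseteq V_i$ for $v\in V_i$. Let $U_i\subseteq V_i$ be an inclusion-minimal set which contains $X_i\cup C_i$ and is $k_i$-strong in $D^*$. For the first choice, take the sets $W_i\supseteq X_i\cup C_i$ given by Lemma~\ref{anchors}. Every vertex of $U_i\setminus W_i$ is easy, so $U_i\cap E=\emptyset$. For the second choice, use Lemma~\ref{list}(ii) to obtain a tuple with $Z_i\subseteq V_i$ for all $i$. By Lemma~\ref{generate}, there is a set $C_i'\subseteq Z_i$ of size at most $c$ which $k_i$-generates $Z_i$ in $T$. For the third choice, take
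\[
X_i':=W_i\cup\bigcup_{v\in C_i'}\Gamma_v .
\]
Then $X_i'\subseteq V_i$ and $|X_i'|\le r_2$.

Since $C_i\subseteq U_i$, Proposition~\ref{basic}(i) shows that $U_i\cup X_i'$ is $k_i$-strong in $D^*$. These sets are disjoint and avoid $E\setminus X'$. So the algorithm of Theorem~\ref{linking} does return some sets $U_1',\dots,U_t'$.

As $Z_i\subseteq V_i$, we have $C_i'\subseteq Z_i\cap X'\subseteq X_i'\subseteq U_i'$. Add the vertices of $Z_i\setminus X'$ to $U_i'$ in the order in which they are generated from $C_i'$ in $T$. All edges of $T$ at these vertices belong to $D'$, so each of them is $k_i$-attached in $D'$ to the set built so far. Hence $U_i'\cup(Z_i\setminus X')$ is $k_i$-strong in $D'$. It contains both $W_i$ and $Z_i$, so it stays $k_i$-strong when the remaining vertices of the $i$th part are added. Thus this choice passes the test, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

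\bibitem{BY} H.~Bai and J.~Yan, Polynomial algorithms for minimum degree partitions in semicomplete digraphs, arXiv:2607.02619.

\bibitem{BC} J.~Bang-Jensen and T.M.~Christiansen, Degree constrained 2-partitions of semicomplete digraphs, \emph{Theoret. Comput. Sci.} \textbf{746} (2018), 112--123.

\bibitem{BCH} J.~Bang-Jensen, N.~Cohen and F.~Havet, Finding good 2-partitions of digraphs II. Enumerable properties, \emph{Theoret. Comput. Sci.} \textbf{640} (2016), 1--19.

\bibitem{BGY} J.~Bang-Jensen, Y.~Guo and A.~Yeo, Complementary cycles containing prescribed vertices in tournaments, \emph{Discrete Math.} \textbf{214} (2000), 77--87.

\bibitem{BHZ} J.~Bang-Jensen, J.~Huang and X.~Zhu, Completing orientations of partially oriented graphs, \emph{J. Graph Theory} \textbf{87} (2018), 285--304.

\bibitem{BJ} J.~Bang-Jensen and T.~Jord\'an, Spanning 2-strong tournaments in 3-strong semicomplete digraphs, \emph{Discrete Math.} \textbf{310} (2010), 1424--1428.

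\bibitem{BN} J.~Bang-Jensen and M.H.~Nielsen, Finding complementary cycles in locally semicomplete digraphs, \emph{Discrete Appl. Math.} \textbf{146} (2005), 245--256.

\bibitem{BT} J.~Bang-Jensen and C.~Thomassen, A polynomial algorithm for the 2-path problem for semicomplete digraphs, \emph{SIAM J. Discrete Math.} \textbf{5} (1992), 366--376.

\bibitem{BoT} F.~Boesch and R.~Tindell, Robbins's theorem for mixed multigraphs, \emph{Amer. Math. Monthly} \textbf{87} (1980), 716--719.

\bibitem{CSS} M.~Chudnovsky, A.~Scott and P.~Seymour, Disjoint paths in tournaments, \emph{Adv. Math.} \textbf{270} (2015), 582--597.

\bibitem{DdG} O.~Durand de Gevigney, On Frank's conjecture on $k$-connected orientations, \emph{J. Combin. Theory Ser. B} \textbf{141} (2020), 105--114.

\bibitem{GL} A.~Gir\~ao and S.~Letzter, Partitioning a tournament into sub-tournaments of high connectivity, arXiv:2210.17371.

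\bibitem{HS} F.~H\"orsch and Z.~Szigeti, The complexity of 2-vertex-connected orientation in mixed graphs, \emph{Discrete Optim.} \textbf{48} (2023).

\bibitem{KLOP} D.~K\"uhn, J.~Lapinskas, D.~Osthus and V.~Patel, Proof of a conjecture of Thomassen on Hamilton cycles in highly connected tournaments, \emph{Proc. London Math. Soc.} \textbf{109} (2014), 733--762.

\bibitem{KOT} D.~K\"uhn, D.~Osthus and T.~Townsend, Proof of a tournament partition conjecture and an application to 1-factors with prescribed cycle lengths, \emph{Combinatorica} \textbf{36} (2016), 451--469.

\bibitem{Reid} K.B.~Reid, Three problems on tournaments, \emph{Ann. New York Acad. Sci.} \textbf{576} (1989), 466--473.

\end{thebibliography}

\end{document}
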